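\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\Gm{\mathbb G_m}
\def\fn{\mathfrak n}
\def\CT{\mathcal T}
\def\CE{\mathcal E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kr}{Kr}

\begin{document}

\title[Rationality of representation varieties]{On the rationality of $SL_n$-representation varieties of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rapinchuk, Benyash-Krivetz and Chernousov proved that the variety of $GL_n$-representations of a closed orientable surface group is rational. For $SL_n$ they obtained only unirationality. We prove that the $SL_n$-representation variety is rational over $\BQ$ when $n$ is not a power of two and the genus is large. Genus $n-1$ is enough for odd $n$, and for $n=3$ the result holds in every genus. In the same range, for genus $g\ge2$, every fibre of the product of commutators map $SL_n^{2g}\to SL_n$ is rational over its field of definition.
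\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{The rationality problem}

Let $k$ be a field of characteristic zero and $G=SL_n$. Write $[A,B]=ABA^{-1}B^{-1}$, and consider the map
$$\mu_g: G^{2g}\to G,\qquad \mu_g(A_1,B_1,\dots,A_g,B_g)=[A_1,B_1]\cdots[A_g,B_g].$$
For $C\in G(k)$ put $R_g(C):=\mu_g^{-1}(C)$. Thus $R_g(1)=\Hom(\Gamma_g,SL_n)$, where $\Gamma_g$ is the fundamental group of the closed orientable surface of genus $g$.

Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC} proved that $\Hom(\Gamma_g,GL_n)$ is irreducible and $\BQ$-rational. Non-orientable surfaces were treated in \cite{BC}. The proof for $GL_n$ solves the relation for a single pair of matrices. The equation $[A,B]=C$ forces $A$ and $C^{-1}A$ to have the same characteristic polynomial, and this condition is linear in one row of $A$. After that, $B$ ranges over an open subset of a vector space.

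For $SL_n$ the extra condition $\det B=1$ is a norm equation for an extension of degree $n$, and \cite{RBC} gives only unirationality. The difficulty is real. Answering a question from \cite{RBC}, Bandman, Kunyavskii and Skorobogatov \cite{BKS} showed that for $SL_2$ the variety $R_1(C)$ can be irrational over a non-closed field. This leaves the following problem.

\begin{problem}\label{p1}
Suppose $g\ge 2$. Is $R_g(C)$ rational over $k$? In particular, is $\Hom(\Gamma_g,SL_n)$ rational over $\BQ$?
\end{problem}

We know of no $n,g\ge2$ for which the second question has been answered, even over $\BC$. (The rationality theorem of \cite{RBC} is sometimes quoted for $SL_n$, but it concerns $GL_n$.)

\subsection{Main results}

Suppose $n$ is not a power of $2$, and let $r$ be the largest power of $2$ dividing $n$. Put
$$g_0(n):=\begin{cases} n-1 & \text{if $n$ is odd},\\ r(n-r)+1&\text{if $n$ is even}.\end{cases}$$

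\begin{thm}\label{t1}
Suppose $n$ is not a power of $2$ and $g\ge g_0(n)$. Then $R_g(C)$ is $k$-rational for every field $k$ of characteristic zero and every $C\in SL_n(k)$.
\end{thm}

\begin{thm}\label{t2}
The variety $\Hom(\pi_1(\Sigma),SL_n)$ is $\BQ$-rational in each of the following cases.

(a) $n$ is not a power of $2$, and $\Sigma$ is a closed orientable surface of genus at least $g_0(n)$.

(b) $n=3$, and $\Sigma$ is a closed orientable surface of any genus.

(c) $n$ is not a power of $2$, and $\Sigma$ is a connected sum of more than $2g_0(n)$ projective planes.
\end{thm}

Instead of solving the relation for one pair, we spread it over many pairs. We construct a birational action of $\Gm$ on $G^2$ whose orbits are mapped by the commutator into affine lines, with degree one. The action preserves both determinants, so no norm equation has to be solved. Each pair then supplies one unknown of a linear system.

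\begin{remark}
The construction needs an odd divisor $d\ge3$ of $n$. Problem \ref{p1} remains open when $n$ is a power of $2$, in particular for $SL_2$, and when $2\le g<g_0(n)$. We make no claim about the rationality of the character varieties.
\end{remark}

\subsection{Other results}

Smooth rational varieties satisfy weak approximation, and absolutely irreducible representations are smooth points of $\Hom(\Gamma_g,SL_n)$ \cite{Go}. Hence Theorem \ref{t1} has the following consequence.

\begin{corollary}
Let $n$ and $g$ be as in Theorem \ref{t1}, and let $k$ be a number field. Suppose absolutely irreducible representations $\Gamma_g\to SL_n(k_v)$ are given for finitely many places $v$. Then they can be approximated simultaneously by a representation $\Gamma_g\to SL_n(k)$.
\end{corollary}

For the density of rational points in Hitchin components, with $n$ arbitrary, see Audibert and Zshornack \cite{AZ}. Our coordinates also show that $\Hom(\BZ^2,SL_n)$ is rational for every $n$, see Proposition \ref{torus}.

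\subsection{Plan of the paper}

In Section \ref{s1} we split the surface relation into a multiplicative equation and an additive one. Section \ref{s2} introduces coordinates for an operator with two cyclic frames. In Section \ref{s3} we state the key result on a single pair, Proposition \ref{key}, and deduce Theorems \ref{t1} and \ref{t2}. Proposition \ref{key} is proved in Section \ref{s4}. The appendix contains the facts on commutators in $GL_r$ that are needed for even $n$.

\section{Products of commutators}\label{s1}

In this section we replace $R_g(C)$ by an open subset with more convenient equations.

\subsection{Two known facts}

Over an algebraically closed field, every element of $SL_n$ is a commutator \cite{Re}. We also use the following theorem of Budur. It is stated in \cite{Bu} over $\BC$, which implies it in characteristic zero.

\begin{theorem}[{\cite[Theorem 1.8]{Bu}}]\label{budur}
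For $g\ge2$ the map $\mu_g$ is flat and its fibres are geometrically integral. In particular, $\dim R_g(C)=(2g-1)(n^2-1)$.
\end{theorem}

\subsection{The big cell}\label{cell}

Let $V=k^n$. For a subspace $X\subset V$ put
$$\fn(X):=\{\eta\in\End V\mid \eta V\subset X,\ \eta X=0\}.$$
The product of any two elements of $\fn(X)$ is zero.

Fix a decomposition $V=S\oplus S^-$ with $\dim S^-=r$, and put
$$\fn:=\fn(S),\qquad N:=\dim\fn=r(n-r).$$
Let $H\subset G$ be the stabilizer of $S^-$. It is a rational variety of dimension $n^2-1-N$. The group $1+\fn$ acts simply transitively on the complements of $S$. Hence every element of the open set $G^\circ:=\{C\in G\mid CS^-\cap S=0\}$ factors uniquely as
$$(1+\nu)\,c,\qquad \nu\in\fn,\quad c\in H.$$
Applying this factorization to $[A,B]$, we regard $\nu$ and $c$ as rational maps on $G^2$.

Given $C\in G(k)$, we can choose $S$ complementary to both $S^-$ and $CS^-$. So we may assume that $C=(1+\xi)\gamma$ with $\xi\in\fn$ and $\gamma\in H(k)$.

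\subsection{Splitting the relation}

Let $R^*$ be the variety of tuples $(A_1,B_1,\dots,A_g,B_g)\in G^{2g}$ such that every $[A_i,B_i]=(1+\nu_i)c_i$ lies in $G^\circ$ and
\begin{equation}\label{split}
c_g\cdots c_2\,c_1=\gamma,\qquad \nu_1+\dots+\nu_g=\xi.
\end{equation}

\begin{lemma}\label{model}
Suppose $g\ge2$. Then $R^*$ is isomorphic to a dense open subset of $R_g(C)$. The projection of $R^*$ to any $g-1$ of the pairs is dominant.
\end{lemma}

\begin{proof}
Put $\gamma_0=1$ and $\gamma_i=c_i\cdots c_1$, and replace each pair $(A_i,B_i)$ by $\gamma_{i-1}^{-1}(A_i,B_i)\gamma_{i-1}$. By induction, the product of the first $i$ new commutators is $(1+\nu_1+\dots+\nu_i)\gamma_i$. The $\gamma_i$ can be read off from these products, so the substitution is invertible. It identifies $R^*$ with the open subset of $R_g(C)$ on which all partial products lie in $G^\circ$.

Choose any $g-1$ pairs with commutators in $G^\circ$. Then \eqref{split} prescribes the remaining commutator, and a pair with this commutator exists over $\bar k$. So the projections are dominant. In particular $R^*$ is non-empty, and it is dense by Theorem \ref{budur}.
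\end{proof}

\section{Cyclic frames and continuants}\label{s2}

In this section $n=dr$, where $d\ge2$ and $r\geq 1$ are arbitrary, and $K$ is a field of characteristic zero. The coordinates of Subsection \ref{coord} are a form of the bidiagonal factorization used for the relativistic Toda lattice and Laurent biorthogonal polynomials \cite{KMZ,CKV}. See \cite{GSV} for their cluster structure and \cite{Ge} for a matrix version. We prove all the properties that we need.

\subsection{Companion forms}\label{comp}

A \emph{frame} is a linear map $e:K^r\to V=K^n$. Given $A\in GL(V)$, the frames form a right module over the ring $M_r(K)[x]$ of matrix polynomials, with $ex:=Ae$. We call $e$ \emph{cyclic} if
$$\Kr(A,e):=(e,Ae,\dots,A^{d-1}e)$$
is invertible. In this case there is a unique monic $P=P(A,e)=x^d+\sum_{i<d}P_ix^i$ with $eP=0$.

Let $Q=(q_0,\dots,q_{d-1})$ be a basis of $V$ arranged in $d$ frames, and let $X$ be the span of $q_0,\dots,q_{d-2}$. For a matrix polynomial $F=\sum F_ix^i$, define $\theta_Q(F)\in\fn(X)$ by
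$$\theta_Q(F)\,q_{d-1}=-\sum_{i=1}^{d-1}q_{i-1}F_i .$$
This is linear in $F$, and it is zero only if $F_1=\dots=F_{d-1}=0$. If $Q=\Kr(A,e)$ and $P=P(A,e)$, then
\begin{equation}\label{A0}
A=A_0\,(1+\theta_Q(P)),
\end{equation}
where $A_0q_i=q_{i+1}$ for $i<d-1$ and $A_0q_{d-1}=-q_0P_0$. Note that $A_0$ depends only on $Q$ and $P_0$.

Conversely, for a subspace $X$ of codimension $r$ put
$$\CE(A,X):=\{v\in V\mid v,Av,\dots,A^{d-2}v\in X\}.$$
We call $(A,X)$ \emph{regular} if $\CE(A,X)$ is the image of a cyclic frame $e$. This is an open condition, and it holds for a block companion matrix with $X$ as above. When it holds, $X$ is spanned by the first $d-1$ blocks of $\Kr(A,e)$. Both $\CE(A,X)$ and $\Kr(A,e)$ depend on $A$ only through its restriction $A|_X$.

\subsection{Operators with two cyclic frames}\label{coord}

Let $\CT$ be the variety of isomorphism classes of triples $(A,e,f)$, where $A\in GL(V)$ and $e,f$ are cyclic frames. A class is described by $P(A,e)$ and the coordinates of $f$ in the basis $\Kr(A,e)$. Hence $\CT$ is an open subset of an affine space of dimension $2dr^2$. To a triple we attach
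$$P:=P(A,e),\qquad P':=P(A,f),\qquad \delta:=\det\Kr(A,f)/\det\Kr(A,e).$$

For $r\times r$ matrices $D_i$ and $Y_i$ define
\begin{equation}\label{rec}
\pi_0=1,\qquad \pi_1=x-D_1,\qquad \pi_i=\pi_{i-1}(x-D_i)+x\,\pi_{i-2}Y_{i-1}.
\end{equation}
Then $\pi_i$ is monic of degree $i$. We call $\Pi(D_1,\dots,D_d;Y_1,\dots,Y_{d-1}):=\pi_d$ a \emph{continuant}. It is a sum over the tilings of $\{1,\dots,d\}$ by single tiles $\{i\}$ of weight $x-D_i$ and dominoes $\{i,i+1\}$ of weight $xY_i$. The weights are multiplied from left to right.

\begin{proposition}\label{toda}
There is an open immersion $GL_r^{2d}\to\CT$, defined over $\BQ$, with the following properties. Denote a point of $GL_r^{2d}$ by $(D_i,M_i)_{1\le i\le d}$, and put
$$Y_i=M_iM_{i+1}^{-1},\qquad Y_i'=M_{i+1}^{-1}M_i,\qquad D_i'=M_i^{-1}D_iM_i.$$

(a) $P=\Pi(D_1,\dots,D_d;Y_1,\dots,Y_{d-1})$ and $P'=\Pi(D'_d,\dots,D'_1;Y'_{d-1},\dots,Y'_1)$.

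(b) $\det A=\prod_i\det D_i$ and $\delta=\prod_i\det M_i\,(\det D_i)^{d-i}$.

(c) For $a,b\in GL_r$, replacing $(e,f)$ by $(ea,fb)$ replaces $(D_i,M_i)$ by $(a^{-1}D_ia,\,a^{-1}M_ib)$.
\end{proposition}

\begin{proof}
Let $(e_1,\dots,e_d)$ be the standard basis arranged in frames, and put $e_0=e_{d+1}=0$. Define block bidiagonal matrices $L,U$ by
$$Le_i=e_iD_i+e_{i+1},\qquad Ue_i=e_i+e_{i-1}Y_{i-1}.$$
Put $A=LU^{-1}$, $e=e_1$ and $f=e_dM_d$. Then $\det A=\prod\det D_i$. The equation $AU=L$ reads
\begin{equation}\label{rel}
e_{i+1}=e_i(x-D_i)+e_{i-1}\,x\,Y_{i-1}\qquad(1\le i\le d).
\end{equation}
Hence $e_{i+1}=e\,\pi_i$. It follows that $\Kr(A,e)$ is block unitriangular and $P=\pi_d$.

Since $A^{-1}=UL^{-1}$, we have $A^{-1}e_i\equiv e_{i-1}Y_{i-1}D_i^{-1}$ modulo the span of $e_i,\dots,e_d$. Therefore
$$A^{i-d}f\equiv e_i\,(Y_iD_{i+1}^{-1})\cdots(Y_{d-1}D_d^{-1})M_d$$
modulo the span of $e_{i+1},\dots,e_d$. The coefficient of $e_i$ here has determinant $\det M_i\prod_{l>i}(\det D_l)^{-1}$. Multiplying these determinants together, and then by $(\det A)^{d-1}$, we get the formula for $\delta$. In particular, $f$ is cyclic.

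Put $f_i=e_i(-x)^{d-i}M_i$ for $1\le i\le d$, and $f_0=f_{d+1}=0$. Multiplying \eqref{rel} on the right by $(-x)^{d-i}M_i$ gives
$$f_{i-1}=f_i(x-D_i')+f_{i+1}\,x\,Y_i'.$$
Since $f_d=f$, this proves the formula for $P'$. For (c), use the basis $(e_1a,\dots,e_da)$.

It remains to prove that the map is an open immersion. The span of $e_1,\dots,e_i$ is that of $e,\dots,A^{i-1}e$, and the span of $e_i,\dots,e_d$ is that of $A^{i-d}f,\dots,f$. These two spaces intersect in the image of $e_i$. Also $e_i\equiv A^{i-1}e$ modulo $e_1,\dots,e_{i-1}$. So the triple determines the basis $(e_1,\dots,e_d)$. It then determines $M_d$ and, by uniqueness of the block triangular factorization, $L$ and $U$. Thus the map is injective on geometric points. In characteristic zero, an injective morphism between smooth irreducible varieties of the same dimension is an open immersion.
\end{proof}

\subsection{A scaling}\label{scal}

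Now suppose $d=2j+1$ with $j\ge1$. Let $t\in\Gm$ act on $GL_r^{2d}$ by fixing all the $D_i$ and sending
\begin{equation}\label{action}
(M_1,\dots,M_d)\mapsto (tM_1,\dots,tM_j,\ M_{j+1},\ t^{-1}M_{j+2},\dots,t^{-1}M_d).
\end{equation}

\begin{lemma}\label{linear}
(a) The action preserves $\det A$ and $\delta$. It sends $P$ to $P+(t-1)\dot P$ and $P'$ to $P'+(t-1)\dot P'$, where $\dot P$ and $\dot P'$ do not depend on $t$, have degree less than $d$, and are divisible by $x$. In general $\dot P\ne0$.

(b) Multiplying all the $M_i$ by a common scalar $s$ does not change $P,P',\dot P,\dot P'$, and it multiplies $\delta$ by $s^n$.

(c) If $r=1$, then $P=P'$ and $\dot P=\dot P'$. Moreover, $(P,\dot P)$ is a dominant map to the affine space of pairs in which $P$ is monic of degree $d$ and $\dot P$ lies in the span of $x,\dots,x^{d-1}$.
\end{lemma}

\begin{proof}
(a) The exponents in \eqref{action} add up to zero, so $\delta$ is preserved. The matrices $Y_j,Y_{j+1},Y'_j,Y'_{j+1}$ are multiplied by $t$. The other $Y_i,Y_i'$ and all the $D_i,D_i'$ are fixed. The dominoes $\{j,j+1\}$ and $\{j+1,j+2\}$ overlap, so no tiling contains both. This proves linearity in $t$, with $\dot P$ and $\dot P'$ given by the tilings that contain one of these two dominoes. The coefficient of $x^{d-1}$ in $\dot P$ is $Y_j+Y_{j+1}$.

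(b) This is immediate from Proposition \ref{toda}.

(c) Both $P$ and $P'$ are the characteristic polynomial of $A$. Let $\pi'_i$ be the continuant of the last $i$ sites. Then
$$P-\dot P=\pi_j\,(x-D_{j+1})\,\pi'_j,\qquad \frac{\dot P}{x\,\pi_j\pi_j'}=\frac{Y_j\pi_{j-1}}{\pi_j}+\frac{Y_{j+1}\pi'_{j-1}}{\pi'_j}.$$
The recurrence \eqref{rec} can be run backwards: $\pi_i$ and $\pi_{i-1}$ determine $D_i=-\pi_i(0)/\pi_{i-1}(0)$, and then $Y_{i-1}\pi_{i-2}$. So the pair $(\pi_j,Y_j\pi_{j-1})$ determines the $2j$ variables on which it depends. It is therefore a general pair of a monic polynomial of degree $j$ and a polynomial of degree less than $j$. The same holds for $(\pi'_j,Y_{j+1}\pi'_{j-1})$, which depends on different variables. Partial fractions now show that $(P-\dot P,\dot P)$ is a general pair.
\end{proof}

\section{Linear coordinates and rationality}\label{s3}

In this section $n=dr$ with $d\ge3$ odd, and we use the notation of Subsection \ref{cell}.

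\subsection{The key proposition}

The following result is proved in Section \ref{s4}.

\begin{proposition}\label{key}
Let $m=n^2-2+N$. There are functions $u_1,\dots,u_m,\sigma\in k(G^2)$ with the following properties.

(i) The field $k(G^2)$ is generated over $k$ by the entries of $c$ and by $u_1,\dots,u_m,\sigma$.

(ii) One has $\nu=\alpha+\sigma\beta$, where $\alpha,\beta\in\fn\otimes k(c,u_1,\dots,u_m)$.

(iii) The values of the rational map $\dot\nu:=\sigma\beta$ span $\fn\otimes\bar k$.

(iv) Suppose $r=1$ and $(A,B)\in G^2(\bar k)$ is general. Then the values $\dot\nu(A,BT)$, where $T$ ranges over the centralizer of $A$ in $G$, span $\fn\otimes\bar k$.
\end{proposition}

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}

\subsubsection{Proof of Theorem \ref{t1}}

Take $r$ as in the definition of $g_0(n)$. Then either $g>N$, or $r=1$ and $g=N$. In both cases $g\geq 2$, and by Lemma \ref{model} it suffices to prove that $R^*$ is rational.

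The projection of $R^*$ to the $i$-th pair is dominant. So we can pull back the functions of Proposition \ref{key}, and we get
$$c_i,\quad u_{i,1},\dots,u_{i,m},\quad \sigma_i,\quad\alpha_i,\quad\beta_i,\quad \dot\nu_i$$
on $R^*$. By (i), the $c_i$, $u_{i,l}$ and $\sigma_i$ generate $k(R^*)$.

\smallskip
\underline{Claim}: The vectors $\beta_1,\dots,\beta_N$ are linearly independent over $k(R^*)$.

\begin{proof}[Proof of the claim]
It suffices to prove this for $\dot\nu_1,\dots,\dot\nu_N$. If $g>N$, the projection to the first $N$ pairs is dominant, and the claim follows from (iii).

Suppose $r=1$ and $g=N$. Take a general point of $R^*$, and replace each $B_i$ by $B_iT_i$, where $T_i\in G$ commutes with $A_i$. No commutator changes, so the new point lies in $R^*$. By (iv), we can choose $T_1,\dots,T_N$ successively so that $\dot\nu_1,\dots,\dot\nu_N$ are defined and independent at the new point. Since $R^*$ is geometrically irreducible, they are independent at its generic point.
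\end{proof}

The first equation of \eqref{split} expresses $c_g$ in terms of $c_1,\dots,c_{g-1}$. By (ii), the second equation reads
$$\sum_{i=1}^g(\alpha_i+\sigma_i\beta_i)=\xi .$$
This is a system of $N$ linear equations in the $\sigma_i$, with coefficients in the field generated by the $c_i$ and $u_{i,l}$. By the claim it can be solved for $\sigma_1,\dots,\sigma_N$. Hence $k(R^*)$ is generated by $c_1,\dots,c_{g-1}$, all the $u_{i,l}$, and $\sigma_{N+1},\dots,\sigma_g$.

Since $H$ is rational, the subfield $k(c_i)\cong k(H)$ has $n^2-1-N$ generators. So $k(R^*)$ is generated by
$$(g-1)(n^2-1-N)+gm+(g-N)=(2g-1)(n^2-1)$$
elements. This number is $\dim R^*$, by Theorem \ref{budur}. The generators are therefore algebraically independent, and $R^*$ is rational. \qed

\subsubsection{Proof of Theorem \ref{t2}}

Part (a) is the case $C=1$ of Theorem \ref{t1}. Since $g_0(3)=2$, part (b) follows from (a) and Proposition \ref{torus} below.

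In case (c), the group $\pi_1(\Sigma)$ has a presentation with the single relation
$$[a_1,b_1]\cdots[a_g,b_g]=w,$$
where $g\ge g_0(n)$, and $w=y^2$ or $w=y^2z^2$ in one or two further generators. The projection of the representation variety to $G$ or $G^2$ given by these generators is a base change of $\mu_g$. So the representation variety is integral, by Theorem \ref{budur}. The generic fibre of the projection is rational, by Theorem \ref{t1} applied over the function field of the base. The base is rational as well. \qed

\subsection{Genus one}

\begin{proposition}\label{torus}
For every $n\ge2$, the variety $\Hom(\BZ^2,SL_n)$, with its reduced structure, is $\BQ$-rational.
\end{proposition}

\begin{proof}
The variety is irreducible \cite{Ri}. Fix a non-zero vector $e$, and use Section \ref{s2} with blocks of size one. A commuting pair $(A,B)$ for which $e$ is cyclic for $A$ is equivalent to two independent pieces of data. One is the invertible matrix $Q=\Kr(A,e)$ with first column $e$, and the other is the class of $(A,e,Be)$ in $\CT$. Here $B=\Kr(A,Be)Q^{-1}$, so the determinant conditions are $\det A=\delta=1$. By Proposition \ref{toda}(b), they define a split subtorus of the open subset $\Gm^{2n}\subset\CT$.
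\end{proof}

\section{The commutator of one pair}\label{s4}

In this section we prove Proposition \ref{key}. For a pair $(A,B)$ we write
$$A'=BAB^{-1},\qquad C=[A,B]=AA'^{-1},\qquad X=A^{-1}S.$$

\subsection{Coordinates for a pair}\label{pair}

In this subsection $d\ge2$ is arbitrary and $(A,B)\in GL_n^2$. Call the pair \emph{regular} if $(A,X)$ and $(A',X)$ are regular. Regular pairs form a dense open subset of $GL_n^2$, and also of $G^2$: for an example, take $B=1$ and a suitable conjugate of a block companion matrix. The \emph{base} of a regular pair is the triple
$$(X,\ A|_X,\ A'|_X).$$
It carries the same information as the two linear maps $\psi:=A^{-1}|_S$ and $C^{-1}|_S=A'\psi$.

Choose frames $e$ and $e'$ spanning $\CE(A,X)$ and $\CE(A',X)$, and put
$$Q=\Kr(A,e),\qquad Q'=\Kr(A',e').$$
We normalize $e'$ so that the last blocks of $Q$ and $Q'$ agree modulo $X$. All these choices depend only on the base, and they can be made over any field over which the base is defined.

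\begin{lemma}\label{fibre}
Fix a base and frames as above. The map $(A,B)\mapsto(A,e,B^{-1}e')$ is an isomorphism from the variety of pairs with this base onto $\CT$. Under this isomorphism $\det B=\det Q'/(\delta\det Q)$, and
\begin{equation}\label{comm}
C=\Big(1+A_0\big(\theta_Q(P)-\theta_{Q'}(P')\big)A_0^{-1}\Big)\,A_0A_0'^{-1}.
\end{equation}
Here $A_0$ depends only on $(Q,P_0)$ and $A_0'$ only on $(Q',P_0')$. The first factor lies in $1+\fn$.
\end{lemma}

\begin{proof}
For $f=B^{-1}e'$ we have $\Kr(A,f)=B^{-1}Q'$ and $P(A,f)=P(A',e')$. Conversely, a class in $\CT$ has a unique representative $(A,e,f)$ with $\Kr(A,e)=Q$. Put $B=Q'\Kr(A,f)^{-1}$. Then $A$ shifts the blocks of $Q$ and $BAB^{-1}$ shifts the blocks of $Q'$, so $(A,B)$ has the given base. This proves the first assertion and the formula for $\det B$.

By \eqref{A0}, $A=A_0(1+\theta_Q(P))$ and $A'=A'_0(1+\theta_{Q'}(P'))$. Both $\theta_Q(P)$ and $\theta_{Q'}(P')$ lie in $\fn(X)$, where products vanish. This gives \eqref{comm}. Finally $A_0X=S$, so $A_0\,\fn(X)A_0^{-1}=\fn$.
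\end{proof}

By Proposition \ref{toda}(b), the functions $\det A$ and $\delta$ take all pairs of non-zero values over $\bar k$. So every base is the base of a pair in $G^2(\bar k)$.

\begin{lemma}\label{rescale}
(a) Multiplying $A'|_X$ by a scalar $s\neq0$ gives another base. Its bases $Q_s,Q'_s$ can be chosen so that $Q_s=Q$ and, for each fixed $F$, the map $\theta_{Q'_s}(F)$ is a polynomial in $s^{-1}$ without constant term.

(b) Suppose $r=1$. For a general pair in $GL_n^2$, and for a general pair in $G^2$, the linear map $\theta_Q-\theta_{Q'}$ is an isomorphism from the span of $x,\dots,x^{n-1}$ onto $\fn(X)$.
\end{lemma}

\begin{proof}
(a) The space $\CE(A',X)$ does not change. Take $Q'_s=(s^{1-d}q'_0,\dots,s^{-1}q'_{d-2},q'_{d-1})$. The inverse construction in Lemma \ref{fibre} produces pairs with the new base, and
$$\theta_{Q'_s}(F)\,q'_{d-1}=-\sum_{i=1}^{d-1}s^{i-d}q'_{i-1}F_i.$$

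(b) The condition is open and depends only on the base. The map $\theta_Q$ is an isomorphism between the two spaces. By (a), so is $\theta_Q-\theta_{Q'_s}$ for all but finitely many $s$.
\end{proof}

\subsection{An action with linear orbits}

From now on $d\ge3$ is odd. Let $\Omega\subset G^2$ be the set of regular pairs whose triple lies in $GL_r^{2d}\subset\CT$. It is a dense open subset. The pairs in $\Omega$ with a given base form the subvariety $Z\subset GL_r^{2d}$ defined by
\begin{equation}\label{dets}
\prod_i\det D_i=1,\qquad \prod_i\det M_i\,(\det D_i)^{d-i}=\det Q'/\det Q.
\end{equation}
The action \eqref{action} preserves $Z$, so it defines an action $(A,B)\mapsto(A_t,B_t)$ of $\Gm$ on $\Omega$. By Proposition \ref{toda}(c), neither $\Omega$ nor the action depends on the choice of $e$ and $e'$. In particular, the action commutes with conjugation by the stabilizer of $S$ in $GL_n$.

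By Lemma \ref{linear}(a) the action fixes $P_0$ and $P_0'$, and hence $A_0$ and $A_0'$. So \eqref{comm} gives
\begin{equation}\label{line}
[A_t,B_t]=\big(1+(t-1)\dot\nu\big)[A,B],\qquad \dot\nu:=A_0\big(\theta_Q(\dot P)-\theta_{Q'}(\dot P')\big)A_0^{-1}\in\fn .
\end{equation}
Thus $c$ is invariant, and $\nu$ is sent to $\nu+(t-1)\dot\nu$.

\subsection{Proof of Proposition \ref{key}(i) and (ii)}

Let $(A,B)$ be the generic point of $G^2$, and let $K=k(\psi,C^{-1}|_S)$ be the field of definition of its base. Choose $e$ and $e'$ over $K$. Then $k(G^2)=K(Z)$.

\smallskip
\underline{Step 1}: \emph{The field of $c$.} The coset $(1+\fn)C$, and so $c$, is equivalent to two pieces of data. One is $C^{-1}|_S=c^{-1}|_S$. The other is the map $V/C^{-1}S\to V/S$ induced by $C$.

Since $C^{-1}S=A'X$ and $S=AX$, the frames $e'$ and $e$ give bases of these two quotients. The map $V/X\to V/S$ induced by $A$ has matrix $-P_0$, and the map $V/X\to V/A'X$ induced by $A'$ has matrix $-P_0'$. Here we use the same basis of $V/X$ in both cases, by the normalization of $e'$. So the induced map has matrix $\Lambda:=P_0P_0'^{-1}$, and
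\begin{equation}\label{field}
K(\Lambda)=k(c,\psi).
\end{equation}

\underline{Step 2}: \emph{The matrix $\Lambda$ is a product of commutators.} Proposition \ref{toda}(a) gives
$$\Lambda=D_1\cdots D_d\cdot(M_1^{-1}D_1^{-1}M_1)\cdots(M_d^{-1}D_d^{-1}M_d).$$
Put $W_i=D_{i+1}\cdots D_d$, with $W_d=1$, and $E_i=W_iM_i^{-1}$. Then $[D_i,E_i]=W_{i-1}(M_i^{-1}D_i^{-1}M_i)W_i^{-1}$, so
$$\Lambda=[D_1,E_1]\cdots[D_d,E_d].$$

\underline{Step 3}: \emph{Generators.} The passage from $(D_i,M_i)$ to $(D_i,E_i)$ is a change of basis of a free group. The left hand sides of \eqref{dets} are monomials in the determinants. Their exponent vectors are part of a basis of $\BZ^{2d}$, as one sees from the exponents of $D_1$ and $M_1$. The action \eqref{action} is by scalars with coprime weights. So Proposition \ref{glr} of the appendix applies, and gives
$$K(Z)=K(\Lambda)(v_1,\dots,v_p,\sigma),\qquad p=2dr^2-r^2-2,$$
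where the $v_i$ are invariant and $\sigma$ has weight one. (For $r=1$ this is elementary, since $\Lambda=1$ and $Z$ is a coset of a split torus.)

Let $u_1,\dots,u_m$ be the $v_i$ together with the $n(n-r)$ entries of $\psi$. Their number is
$$n(n-r)+2nr-r^2-2=n^2-2+N.$$
By \eqref{field}, this proves (i).

The action fixes $k(c,u_1,\dots,u_m)$ and multiplies $\sigma$ by $t$, so this subfield is the field of invariants. By \eqref{line}, the action sends $\nu$ to $(\nu-\dot\nu)+t\dot\nu$. Hence $\nu-\dot\nu$ has weight zero and $\dot\nu$ has weight one. So (ii) holds with $\alpha=\nu-\dot\nu$ and $\beta=\dot\nu/\sigma$. \qed

\subsection{Proof of Proposition \ref{key}(iii) and (iv)}

We work over $\bar k$.

(iii) By \eqref{line}, the map $\dot\nu:\Omega\to\fn$ is equivariant under the stabilizer of $S$ in $GL_n$. This group acts irreducibly on $\fn=\Hom(V/S,S)$. So it suffices to find one point where $\dot\nu\neq0$.

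Fix a base, and a point of $GL_r^{2d}$ with $\prod\det D_i=1$ and $\dot P\ne0$. Then $\theta_Q(\dot P)\ne0$. By Lemma \ref{rescale}(a), after rescaling $A'|_X$ we have $\theta_Q(\dot P)\ne\theta_{Q'}(\dot P')$. By Lemma \ref{linear}(b), we can then satisfy the second equation of \eqref{dets} without changing $\dot P$ or $\dot P'$. The resulting point of $\Omega$ has $\dot\nu\ne0$.

(iv) Let $r=1$. Replacing $B$ by $BT$ changes neither $A$ nor $A'$. So it fixes $Q$, $Q'$, $P$ and $A_0$. It replaces $f=B^{-1}e'$ by $T^{-1}f$, and in this way we obtain all cyclic vectors with the same value of $\delta$.

Since the pair is general, so is $P$ among monic polynomials with its constant term. This suffices to apply Lemma \ref{linear}(c), because multiplying all the $D_i$ and $Y_i$ by $s$ replaces $P(x),\dot P(x)$ by $s^nP(x/s),s^n\dot P(x/s)$. By parts (b) and (c) of that lemma, $\dot P$ takes a dense set of values in the span of $x,\dots,x^{n-1}$ as $T$ varies. Finally, $\dot\nu=A_0\,(\theta_Q-\theta_{Q'})(\dot P)\,A_0^{-1}$, and $\theta_Q-\theta_{Q'}$ is an isomorphism by Lemma \ref{rescale}(b). \qed

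\appendix

\section{Products of commutators in $GL_r$}

Let $K$ be a field of characteristic zero and $r\ge1$. We call a non-zero rational function of several matrices \emph{homogeneous} if it is homogeneous in each matrix separately.

\subsection{One commutator}

The following lemma is the rationality argument of \cite{RBC}, with attention to scalars. Its proof uses nothing from Section \ref{s4} beyond Subsection \ref{pair}.

\begin{lemma}\label{one}
The field $K(GL_r^2)$ is generated over $K$ by the entries of $[A,B]$ and $r^2+1$ homogeneous functions.
\end{lemma}

\begin{proof}
This is trivial for $r=1$. For $r\ge2$, apply Subsection \ref{pair} to $GL_r$ with blocks of size one. Thus $S$ is a hyperplane, and $P=P'$ is the characteristic polynomial of $A$. Take the $r(r-1)$ entries of $\psi=A^{-1}|_S$, the function $\det A$, and the $r$ entries of the first column of $B$.

From $C=[A,B]$, $\psi$ and $\det A$ we obtain the base and $P_0$, and so $A_0$ and $A_0'$. Then \eqref{comm} gives $(\theta_Q-\theta_{Q'})(P)$. By Lemma \ref{rescale}(b), this determines $P$ linearly. So we recover $A$ and $A'=C^{-1}A$. The first basis vector $v$ is cyclic for the generic $A$, and $BA^iv=A'^iBv$. So we recover $B$ as well.
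\end{proof}

\subsection{Two determinant conditions}

\begin{proposition}\label{glr}
Let $d\ge3$, and put $\Lambda=[D_1,E_1]\cdots[D_d,E_d]$ on $GL_r^{2d}$. Let $\chi_1,\chi_2$ be Laurent monomials in the $2d$ determinants, whose exponent vectors are part of a basis of $\BZ^{2d}$. Let $Z$ be defined by $\chi_1=\delta_1$ and $\chi_2=\delta_2$, where $\delta_1,\delta_2\in K^*$. Suppose $\Gm$ acts on the $2d$ matrices by scalars with coprime weights, and preserves $\chi_1$ and $\chi_2$. Then
$$K(Z)=K(\Lambda)(v_1,\dots,v_p,\sigma),\qquad p=2dr^2-r^2-2,$$
where the $v_i$ are invariant and $\sigma$ has weight one.
\end{proposition}

\begin{proof}
Consider the automorphisms of the free group on the $D_i,E_i$ that fix the word $\Lambda$. They induce the whole group $Sp_{2d}(\BZ)$ on the abelianization $\BZ^{2d}$, see \cite[Chapter 6]{FM}. The corresponding changes of variables preserve $\Lambda$. They transform exponent vectors and weights by unimodular matrices, so they preserve the hypotheses.

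The group $Sp_{2d}(\BZ)$ is transitive on primitive vectors. So we can move the exponent vector of $\chi_1$ to the class of $D_1$. Using the subgroup $Sp_{2d-2}(\BZ)$, we can then move that of $\chi_2$ into the span of the classes of $D_1,E_1,D_2$. Since $d\ge3$, we may therefore assume that $\chi_1$ and $\chi_2$ do not involve the last pair. Then $Z=Z'\times GL_r^2$ with $Z'\subset GL_r^{2d-2}$.

A generic matrix is a rational function of its determinant and its entries other than the last one. Complete $\chi_1,\chi_2$ to a basis of the monomials in the first $2d-2$ determinants. We see that $Z'$ is irreducible and that $K(Z')$ is generated by $(2d-2)r^2-2$ homogeneous functions. Over $K(Z')$, the matrices $\Lambda$ and $[D_d,E_d]$ determine each other. By Lemma \ref{one}, $K(Z)$ is therefore generated over $K(\Lambda)$ by
$$(2d-2)r^2-2+(r^2+1)=p+1$$
homogeneous functions.

Each of these is an eigenfunction of $\Gm$. Their weights are coprime, because $\Lambda$ is invariant and the action on $Z$ is faithful. A unimodular monomial substitution turns the weights into $(0,\dots,0,1)$.
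\end{proof}

\end{document}
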